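\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Span}[1]{\langle #1\rangle}

\title{The Johnson kernel and subsurfaces of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson proved that separating twists generate the kernel of the Johnson
homomorphism, and Putman extended this to all subsurfaces of genus at least $2$.
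We give a short proof of both theorems.  The main observation is that once a
surface is built from a disc and bands, nearly all the relations one needs are
supported on subsurfaces of genus $2$, where they hold without calculation.
We also give a short derivation of Putman's application to finite-index subgroups
of Torelli groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma=\Sigma_g^n$ be a compact oriented surface of genus $g\geq 2$ with
$n\leq 1$ boundary components, and set $H=\HH_1(\Sigma;\Z)$.  The elements of the
mapping class group $\Mod(\Sigma)$ that act trivially on $H$ form the
\emph{Torelli group} $\I(\Sigma)$.  Johnson \cite{JohnsonHomo} constructed a
homomorphism $\tau$ from $\I(\Sigma)$ to $\wedge^3H$ if $n=1$, and to
$(\wedge^3H)/H$ if $n=0$.  Its kernel $\K(\Sigma)$ is the \emph{Johnson kernel}.

\paragraph{Subsurfaces.}
For a compact connected subsurface $S\subset\Sigma$, let $\M(S)$ be the image of
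$\Mod(S)$ in $\Mod(\Sigma)$, and set
\[\I(S)=\M(S)\cap\I(\Sigma)\quad\text{and}\quad\K(S)=\M(S)\cap\K(\Sigma).\]
A \emph{separating twist} is a Dehn twist $T_x$ about a simple closed curve $x$
that separates $\Sigma$.  Let $\N(S)$ be the group generated by the separating
twists with $x\subset S$.  It is normal in $\M(S)$ and contained in $\K(S)$.

\paragraph{The theorems.}
Our purpose is to give a short proof of the following theorem.  It is due to
Johnson \cite{JohnsonKg} for $S=\Sigma$ and to Putman \cite{PutmanJohnson} in
general.

\begin{maintheorem}[Separating twists generate]\label{thm:A}
If $S\subset\Sigma$ is a compact connected subsurface of genus at least $2$, then
$\K(S)=\N(S)$.
\end{maintheorem}

We also reprove the application in \cite{PutmanJohnson}, which extends a
calculation of Johnson \cite{JohnsonAbel}.

\begin{maintheorem}[Rational abelianizations]\label{thm:B}
If $S\subset\Sigma$ has genus at least $3$ and $\Gamma$ is a finite-index subgroup
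of $\I(S)$ containing $\K(S)$, then $\HH_1(\Gamma;\Q)\cong\tau(\I(S))\otimes\Q$.
\end{maintheorem}

\paragraph{Proof ideas for Theorem \ref{thm:A}.}
We first show that an element of $\K(S)$ can be corrected by separating twists so
as to fix an arc joining two boundary components of $S$.  Cutting along such arcs
reduces a genus $h$ subsurface to $\Sigma_h^1$.  The case of $\Sigma_2^1$ is easy,
so this proves the theorem for all genus $2$ subsurfaces.

Now build $\Sigma_g^1$ from a disc and $2g$ bands.  Any three bands support a lift
of the corresponding basis element of $\wedge^3H$.  We must show that, modulo
separating twists, these lifts generate a normal subgroup of $\Mod(\Sigma)$ and
commute.  The mapping class group has generators supported on at most two bands,
and \emph{five bands carry genus at most $2$}.  Normality therefore follows from
the genus $2$ case.  So does commutativity, apart from one configuration that is
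settled by pushing a handle.

\paragraph{Comments on earlier work.}
The plan of lifting a basis of $\wedge^3H$ and checking normality and commutativity
is Johnson's \cite{JohnsonKg}.  He makes both checks by long explicit calculations.
The other proof we know is Putman's \cite{PutmanJohnson}.  It constructs three
Birman exact sequences for the Johnson kernel from three for subsurface Torelli
groups.  It then inducts on the genus, using the theorem that two curve stabilizers
generate the Torelli group \cite{PutmanSmall}, which rests on the connectivity of
the complex of homologous curves.  We need none of this.  Apart from the definition
and first properties of $\tau$, our inputs are the classical Birman exact sequence
and the classical generators of $\Mod(\Sigma)$ and $\I(\Sigma)$.

We do borrow several ideas.  Putman removes boundary components by disc-pushing,
and he obtains commutation relations from the theorem for a subsurface.  Our Lemmas
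\ref{lem:loops}, \ref{lem:sep} and \ref{lem:nonsep} are versions of statements in
\cite[\S2, \S4 and Lemma 5.2]{PutmanJohnson}; we prove them from scratch.  Church
\cite{Church} studied $\tau$ on subsurfaces through the action on arcs.  Subsurfaces
indexed by sets of handles appear in \cite{ChurchPutman,PutmanSmall}.  Indexing by
single bands instead is what lets us stay in genus $2$.

\paragraph{Outline of paper.}
Background is collected in \S\ref{sec:prelim}, and the arc argument is in
\S\ref{sec:boundary}.  Theorems \ref{thm:A} and \ref{thm:B} are proved in
\S\ref{sec:generate} and \S\ref{sec:finite}.

\paragraph{Notation and conventions.}
Until \S\ref{sec:closed} we assume that $\Sigma=\Sigma_g^1$.  Subsurfaces are compact
and connected.  Shrinking $S$ into $\Int(\Sigma)$ changes none of the groups above,
and we do so whenever we discuss its complement.  We write $[x]\in H$ for the class
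of a curve, $u\cdot v$ for the intersection pairing, and $\bar e$ for the reverse of
a path $e$.  Set $\Pi=\pi_1(\Sigma)$, $\Pi_2=[\Pi,\Pi]$ and $\Pi_3=[\Pi,\Pi_2]$.
The commutator identifies $\Pi_2/\Pi_3$ with $\wedge^2H$.

\section{Preliminaries}\label{sec:prelim}

Everything we quote is stated in \S\ref{sec:mod} and \S\ref{sec:torelli}.  In
\S\ref{sec:loops} we prove a lemma about surface groups.

\subsection{The mapping class group}\label{sec:mod}

\paragraph{Generators.}
Let $d_1,\ldots,d_{2g}$ be a chain of simple closed curves on $\Sigma$, so
consecutive curves cross once and the others are disjoint.  Let $d_0$ be a boundary
component of a regular neighborhood of $d_1\cup d_2\cup d_3$.  Humphries' theorem
says that $T_{d_0},\ldots,T_{d_{2g}}$ generate $\Mod(\Sigma)$; see \cite{Humphries}
and \cite[\S4.4]{Primer}.

\paragraph{Disc-pushing.}
Let $\beta$ be a boundary component of a subsurface $S$, let $\ast\in\beta$, and let
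$\hat S$ be $S$ with $\beta$ capped by a disc.  Writing $U\hat S$ for the unit
tangent bundle, we have the Birman exact sequence \cite[\S4.2]{Primer}
\[\pi_1(U\hat S)\longrightarrow\Mod(S)\longrightarrow\Mod(\hat S)\longrightarrow1.\]
The first map drags the disc around $\hat S$ and sends the fiber to $T_\beta^{\pm1}$.
For $\gamma\in\pi_1(S,\ast)$, a \emph{$\beta$-push along $\gamma$} is the image in
$\Mod(S)$, or in $\M(S)$, of an element of $\pi_1(U\hat S)$ lying over the class of
$\gamma$ in $\pi_1(\hat S)$.  It is unique up to powers of the central element
$T_\beta$.  With a suitable convention for the direction of dragging, pushes have
the following standard properties.
\begin{itemize}
\item[(P1)] If $p$ and $p'$ are pushes along $\gamma$ and $\gamma'$, then $pp'$ is a
push along $\gamma\gamma'$.  For $f\in\Mod(S)$, the conjugate $fpf^{-1}$ is a push
along $f(\gamma)$.  If $\beta\cup\gamma$ lies in a subsurface $Y\subset S$, then $p$
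is supported on $Y$.
\item[(P2)] If $\beta,x,y$ bound a pair of pants in $S$, then $T_xT_y^{-1}$ is a push
along a simple loop in the pants that is parallel to $x$.  It is the push given by
the unit tangent vectors of that loop in $\hat S$.
\item[(P3)] If $e$ is an arc in $S$ from $\ast$ to another boundary component and
$p\in\Mod(S)$ is a push along $\gamma$, then $p(e)\bar e=\gamma$ in $\pi_1(\hat S)$.
\end{itemize}
Simple loops generate $\pi_1(S)$, so (P2) shows that $\beta$-pushes lie in $\I(S)$
when $\beta$ separates $\Sigma$.

\subsection{The Torelli group and the Johnson homomorphism}\label{sec:torelli}

\paragraph{Generators.}
A \emph{bounding pair map of genus $k\geq1$} is a product $T_yT_z^{-1}$, where $y$
and $z$ are nonseparating curves that bound a copy of $\Sigma_k^2$ in $\Sigma$.  The
Birman--Powell theorem \cite{Birman,Powell} says that $\I(\Sigma)$ is generated by
separating twists and bounding pair maps; see also
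\cite[Corollary 1.4]{PutmanCutPaste}.  Cutting $\Sigma_k^2$ into $k$ copies of
$\Sigma_1^2$ writes a bounding pair map as a product of ones of genus $1$, and these
are all conjugate up to inversion.  Hence
\begin{equation}\label{eq:normalgen}
\text{the $\Mod(\Sigma)$-conjugates of one genus $1$ bounding pair map generate
$\I(\Sigma)/\N(\Sigma)$.}
\end{equation}

\paragraph{The Johnson homomorphism.}
The map $\tau\colon\I(\Sigma)\to\wedge^3H$ is $\Mod(\Sigma)$-equivariant, vanishes on
separating twists, and has the following properties; see \cite{JohnsonHomo} and
\cite[\S6.6]{Primer}.
\begin{itemize}
\item[(J1)] Base $\Pi$ on $\partial\Sigma$.  For $f\in\I(\Sigma)$ and $x\in\Pi$, the
class of $f(x)x^{-1}$ in $\wedge^2H$ is, up to a universal sign, the contraction of
$\tau(f)$ with the functional $v\mapsto[x]\cdot v$.  Thus $\K(\Sigma)$ is the kernel
of the action of $\Mod(\Sigma)$ on $\Pi/\Pi_3$.
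\item[(J2)] If $T_yT_z^{-1}$ has genus $1$ and $a,b$ are curves crossing once in the
corresponding $\Sigma_1^2$, then $\tau(T_yT_z^{-1})=\pm[a]\wedge[b]\wedge[y]$.
\item[(J3)] If $p$ is a $\partial\Sigma$-push along $\gamma$, then
$\tau(p)=\pm\omega\wedge[\gamma]$, where $\omega\in\wedge^2H$ is dual to the
intersection form.  The map $v\mapsto\omega\wedge v$ is injective since $g\geq2$.
\end{itemize}
On the closed surface $\Sigma_g$, one defines $\tau$ by lifting to $\Sigma_g^1$ and
reducing modulo $\omega\wedge H$.

\subsection{Null-homologous loops in a subsurface}\label{sec:loops}

Let $S\subset\Sigma$ have positive genus.  Set $\pi=\pi_1(S)$ and
$R=\ker(\pi\to H)$.  Let $M_0,\ldots,M_r$ be the components of
$\Sigma\setminus\Int(S)$, with $\partial\Sigma\subset M_0$.  For $1\leq i\leq r$,
choose disjoint planar subsurfaces $P_i\subset S$ such that $\partial P_i$ consists
of $\partial M_i$ and one more curve $z_i$.  Then $z_i$ bounds $Z_i=P_i\cup M_i$, so
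it separates $\Sigma$.  We keep this notation throughout \S\ref{sec:boundary}.

\begin{lemma}\label{lem:loops}
\leavevmode
\begin{itemize}
\item[(a)] The group $R$ is normally generated in $\pi$ by $z_1,\ldots,z_r$ and the
boundaries of one-holed tori in $S$.
\item[(b)] If no $M_i$ is a disc, then every $w\in\pi$ whose image lies in $\Pi_3$
belongs to $[\pi,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the exact sequence of the pair $(\Sigma,S)$, the $z_i$ span the kernel of
$\HH_1(S)\to H$.  So it suffices to show that $\pi$ becomes abelian when the
boundaries of one-holed tori are killed.  This is known
\cite[Appendix A]{PutmanCutPaste}, and the argument below is close to one in
\cite{Boggi}.  Two simple loops that cross once commute in the quotient.  A
nonseparating simple loop $a$ in $S$ belongs to a standard generating system
$a,b,u_1,\ldots,u_k$, in which $b$ crosses $a$ and the $u_j$ cross neither.  Sliding
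$b$ over $u_j$ gives a simple loop $b^{\pm1}u_j^{\pm1}$ that crosses $a$ once.  Thus
$\pi$ is generated by $a$ and simple loops crossing $a$ once.  This shows both that
nonseparating simple loops generate $\pi$ and that each is central in the quotient.

(b) Let $L\subset H$ be the image of $\pi$, and lift a basis of $L$ to
$x_1,\ldots,x_m\in\pi$.  Modulo $[\pi,R]$, the subgroup $R$ is central and the
commutator is a bilinear function on $L$.  So by (a), the abelian group $R/[\pi,R]$
is generated by the $z_i$ and the $[x_j,x_k]$ with $j<k$.  Since $w\in R$, it
suffices to show that the images of these generators in $\Pi_2/\Pi_3=\wedge^2H$ are
linearly independent.

The images $[x_j]\wedge[x_k]$ form a basis of $\wedge^2L$.  Define
$\lambda_i\colon\wedge^2H\to\Z$ by projecting $H$ orthogonally to $\HH_1(Z_i)$ and
taking intersection numbers.  The projection of $L$ is carried by the planar surface
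$P_i$, so $\lambda_i$ vanishes on $\wedge^2L$.  It also vanishes on $z_j$ for
$j\neq i$.  Up to sign, its value on $z_i$ is the genus of $Z_i$, which is positive
because $M_i$ is not a disc.  Independence follows.
\end{proof}

\section{Removing boundary components}\label{sec:boundary}

This section is devoted to the following reduction.

\begin{theorem}\label{thm:reduce}
Let $h\geq2$, and assume that the Johnson kernel of $\Sigma_h^1$ is generated by
separating twists.  Then $\K(S)=\N(S)$ for every genus $h$ subsurface $S$ of every
$\Sigma_g^1$.
\end{theorem}

\subsection{Disc-pushing modulo separating twists}

\begin{lemma}\label{lem:sep}
Let $S\subset\Sigma$ have positive genus, let $\beta$ be a component of $\partial S$
that separates $\Sigma$, and let $p$ be a $\beta$-push along $\gamma$.
\begin{itemize}
\item[(a)] If $[\gamma]=0$ in $H$, then $p\in\N(S)$.
\item[(b)] If $f\in\M(S)$ fixes $[\gamma]\in H$, then $f$ commutes with $p$ modulo
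$\N(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $T_\beta\in\N(S)$, so the loops whose pushes lie in $\N(S)$ form a normal
subgroup of $\pi$.  Let $z$ be one of the curves in Lemma \ref{lem:loops}(a).  Joining
$z$ to $\beta$ by an arc gives a pair of pants bounded by $\beta$, $z$ and a third
curve $y$.  Since $\beta$ and $z$ separate $\Sigma$, so does $y$.  Thus the push
$T_zT_y^{-1}$ lies in $\N(S)$, which proves (a).  For (b), apply (a) to
$fpf^{-1}p^{-1}$, which is a push along $f(\gamma)\gamma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:nonsep}
Let $S\subset\Sigma$ have genus at least $2$, and let $\beta$ be a component of
$S\cap M_0$.  Then every $\beta$-push along an element of $[\pi,R]$ lies in
$\N(S)\Span{T_\beta}$.
\end{lemma}

\begin{proof}
It suffices to show that, modulo $\N(S)$, pushes along elements of $R$ are central in
the group of $\beta$-pushes.  We need only check this for the normal generators $z$
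from Lemma \ref{lem:loops}(a).  Such a curve cuts $S$ into a piece $V$ of genus at
most $1$ and a piece $S_1$ of positive genus that contains $\beta$.  Choose a pair of
pants $W\subset S_1$ bounded by $\beta$, $z$ and a third curve $y$.  The
corresponding $\beta$-push is $T_zT_y^{-1}$.  Since $T_z\in\N(S)$ and $T_\beta$ is
central, we may replace it by $q=T_\beta T_y^{-1}$.

By van Kampen's theorem and (P1), every $\beta$-push is a product of elements of
$\M(V\cup W)$ and $\M(S_1)$.  The element $q$ commutes with $\M(V\cup W)$, because
$\beta$ and $y$ are boundary curves of $V\cup W$.  By (P2), it is also a $z$-push in
$S_1$ along a loop parallel to $\beta$.  All of $\M(S_1)$ fixes $[\beta]$, so by Lemma
\ref{lem:sep}(b), $q$ commutes with $\M(S_1)$ modulo $\N(S_1)\subset\N(S)$.
\end{proof}

\subsection{Cutting along an arc}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
Adding complementary discs to $S$ changes neither $\M(S)$ nor $\N(S)$, so assume that
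no $M_i$ is a disc.  Represent an element of $\K(S)$ by a homeomorphism $f$ supported
on $S$.  Since $f$ fixes $M_0$ pointwise, it acts trivially on $\Pi/\Pi_3$ for any
basepoint in $M_0$.  We induct on the number of boundary components of $S$.

If $S\cong\Sigma_h^1$, then $\pi$ is a free factor of $\Pi$ and hence a retract.  So
$f$ acts trivially on $\pi/[\pi,[\pi,\pi]]$, and the hypothesis gives $f\in\N(S)$.

Otherwise, choose a component $\beta$ of $S\cap M_0$ and a component
$\beta'\neq\beta$ of $\partial S$, with $\beta'\subset M_0$ if possible.  Let $e$ be
an embedded arc in $S$ from the basepoint $\ast\in\beta$ to $\beta'$, and set
\[w=f(e)\bar e\in\pi.\]
Let $S'\subset S$ be the complement of an open regular neighborhood of $\beta\cup e$.
It has genus $h$ and one boundary component fewer than $S$.  The inclusion
$S'\to\hat S$ is isotopic to a homeomorphism, so $\Mod(S')$ surjects onto
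$\Mod(\hat S)$.  The Birman exact sequence now gives
\[f=pf',\]
where $p$ is a $\beta$-push and $f'$ is supported on $S'$.  As $f'$ fixes $e$, (P3)
shows that $p$ is a push along $w$.  It is enough to prove that $p\in\N(S)$, since
then $f'\in\K(S')$, and $\K(S')=\N(S')$ by induction.

\begin{case}
$\beta'\subset M_0$.
\end{case}
Close up $e$ by a path in $M_0$ to get a loop $\ell$.  Then $w=f(\ell)\ell^{-1}$ lies
in $\Pi_3$.  By Lemmas \ref{lem:loops}(b) and \ref{lem:nonsep}, we have
$p\in\N(S)T_\beta^k$ for some $k$.  The class $[\ell]$ is fixed by $f$, by $f'$ and by
$\N(S)$, hence also by $T_\beta^k$.  Since $[\ell]\cdot[\beta]=\pm1$, this forces
$k=0$.

\begin{case}
$\beta'\subset M_i$ with $i\geq1$.
\end{case}
Here $S\cap M_0=\beta$, so $\beta$ separates $\Sigma$.  By Lemma \ref{lem:sep}(a), it
suffices to arrange that $[w]=0$ in $H$.  If $x$ is a loop in $M_i$ based at the end
of $e$, then $f$ conjugates $ex\bar e$ by $w$.  Since $f$ is trivial on $\Pi/\Pi_3$,
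we get $[w]\wedge[x]=0$.  The complement of $M_i$ is connected and contains
$\partial\Sigma$, so $\HH_1(M_i)$ injects into $H$.  If $M_i$ is not an annulus, then
$\HH_1(M_i)$ has rank at least $2$, and hence $[w]=0$.

If $M_i$ is an annulus with boundary $\beta'\cup\beta''$, then $[\beta']$ is primitive
and $[w]$ is a multiple of it.  The homeomorphism $T_{\beta'}T_{\beta''}^{-1}$ of $S$
is trivial in $\Mod(\Sigma)$, and composing $f$ with it changes $[w]$ by
$\pm[\beta']$.  So we can choose the representative $f$ to have $[w]=0$.
\end{proof}

\section{Generating the Johnson kernel}\label{sec:generate}

We now prove Theorem \ref{thm:A}, starting with genus $2$.

\subsection{Subsurfaces of genus two}

\begin{lemma}\label{lem:genus2}
We have $\K(S)=\N(S)$ for every genus $2$ subsurface $S$ of $\Sigma_g^1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:reduce}, we may take $S=\Sigma=\Sigma_2^1$.  The two curves of a
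bounding pair then bound a pair of pants together with $\partial\Sigma$, so every
bounding pair map is a $\partial\Sigma$-push.  By the Birman--Powell theorem, any
$f\in\K(\Sigma)$ is therefore congruent modulo $\N(\Sigma)$ to a push along some loop
$\gamma$.  Now (J3) gives $[\gamma]=0$, and Lemma \ref{lem:sep}(a) gives
$f\in\N(\Sigma)$.
\end{proof}

\subsection{Bands}

Build an oriented surface from the rectangle $D=[0,g+1]\times[0,1]$ by attaching thin
bands $a_i$ and $b_i$ for $1\leq i\leq g$.  The band $a_i$ joins $(i,0)$ to $(i,1)$,
and $b_i$ joins $(i-\frac13,1)$ to $(i+\frac13,1)$.  Close up their cores in $D$ by a
vertical segment and a semicircle, respectively.  We use the same letter for a band,
its curve and its homology class.  The curves $a_i$ and $b_i$ cross once, and there
are no other crossings.  So the surface is $\Sigma=\Sigma_g^1$, and
$B=\{a_1,b_1,\ldots,a_g,b_g\}$ is a symplectic basis of $H$.

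For $J\subset B$, let $S_J$ be the union of $D$ and the bands in $J$.  The rank of the
intersection form on $\HH_1(S_J)=\Span{J}$ shows that
\begin{equation}\label{eq:genus}
\text{the genus of $S_J$ is the number of pairs $\{a_i,b_i\}$ contained in $J$.}
\end{equation}
The surface $S_{\{a_i,a_{i+1}\}}$ is a pair of pants whose boundary curves are
parallel to $a_i$, $a_{i+1}$ and a third curve $c_i$.  The curves
$a_1,b_1,c_1,b_2,c_2,\ldots,c_{g-1},b_g$ form a chain, and $a_2$ is isotopic to a
boundary component of a neighborhood of $a_1\cup b_1\cup c_1$.  By Humphries' theorem,
\begin{equation}\label{eq:twobands}
\text{$\Mod(\Sigma)$ is generated by the groups $\M(S_J)$ with $|J|\leq2$.}
\end{equation}

\begin{lemma}\label{lem:bands}
\leavevmode
\begin{itemize}
\item[(a)] For $J\subset B$, we have $\tau(\I(S_J))\subset\wedge^3\Span{J}$.
\item[(b)] For each three-element subset $t=\{x,y,z\}$ of $B$, there is some
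$q_t\in\I(S_t)$ with $\tau(q_t)=\pm x\wedge y\wedge z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_x$ be the arc that cuts across the band $x$.  Close it up along
$\partial\Sigma$ and apply (J1).  We find that for $f\in\I(\Sigma)$, the class of
$f(e_x)\bar e_x$ in $\wedge^2H$ is, up to sign, the contraction of $\tau(f)$ with the
$x$-coordinate function of the basis $B$.  If $f\in\I(S_J)$ and $x\notin J$, then $f$
fixes $e_x$, so no monomial of $\tau(f)$ involves $x$.  This proves (a).

If $t$ contains a pair $\{a_i,b_i\}$, then $S_t\cong\Sigma_1^2$, and its boundary curves
are homologous up to sign to the third element of $t$.  Let $q_t$ be the bounding
pair map about $\partial S_t$ and use (J2).

Otherwise $S_t$ is planar, and we use a commutator as in \cite{Childers,Church}.  One
of the three bands, say $x$, has two feet that are adjacent among the six on
$\partial D$.  Then $S_t$ has a boundary component $\beta$ parallel to $x$, and $e_x$
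runs from $\beta$ to another boundary component.  Let $q_t$ be the commutator of
$\beta$-pushes along $y$ and $z$.  Twists about curves in a planar surface commute on
$H$, so $q_t\in\I(S_t)$.  By (P3), the class of $q_t(e_x)\bar e_x$ is $y\wedge z$
modulo $x\wedge H$.  By (a), $\tau(q_t)$ is a multiple of $x\wedge y\wedge z$, so the
coefficient must be $\pm1$.
\end{proof}

\subsection{Surfaces with boundary}

\begin{proof}[Proof of Theorem \ref{thm:A} for $n=1$]
By Theorem \ref{thm:reduce}, it suffices to treat $S=\Sigma=\Sigma_g^1$ for all
$g\geq2$.  Let $Q=\I(\Sigma)/\N(\Sigma)$, and let $A\subset Q$ be the subgroup
generated by the $q_t$.  We must show that $\tau$ is injective on $Q$.

\begin{step}\label{step:local}
If $S_J$ has genus at most $2$, then the image of $\I(S_J)$ in $Q$ is abelian and
lies in $A$.
\end{step}
By \eqref{eq:genus}, we can enlarge $J$ until the genus is exactly $2$.  Lemma
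\ref{lem:genus2} then says that $\tau$ is injective on this image.  By Lemma
\ref{lem:bands}, the image is thus the free abelian group on the $q_t$ with
$t\subset J$.

\begin{step}\label{step:generate}
We have $A=Q$.
\end{step}
Let $f\in\M(S_J)$ with $|J|\leq2$.  Then $fq_tf^{-1}\in\I(S_{J\cup t})$.  The surface
$S_{J\cup t}$ has at most five bands, so its genus is at most $2$, and Step
\ref{step:local} gives $fq_tf^{-1}\in A$.  By \eqref{eq:twobands}, the group $A$ is
invariant under $\Mod(\Sigma)$.  It contains the genus $1$ bounding pair map $q_s$,
where $s=\{a_1,b_1,a_2\}$.  So $A=Q$ by \eqref{eq:normalgen}.

\begin{step}
The group $Q$ is abelian.
\end{step}
The center of $Q$ is invariant under $\Mod(\Sigma)$.  By \eqref{eq:normalgen} and Step
\ref{step:generate}, it is therefore enough to show that $q_s$ commutes in $Q$ with
each $q_t$.  This follows from Step \ref{step:local} unless $S_{s\cup t}$ has genus
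$3$, which happens only if $t=\{b_2,a_k,b_k\}$ with $k\geq3$.  In that case let
$X\subset S_s$ be a regular neighborhood of $a_1\cup b_1$, and let
$Y=\Sigma\setminus\Int(X)$.  The bands of $t$ are attached to the right of $X$, so
$q_t\in\I(Y)$.  Since $S_s\setminus\Int(X)$ is a pair of pants, $q_s$ is a
$\partial X$-push in $Y$.  The two elements commute in $Q$ by Lemma \ref{lem:sep}(b).

\medskip
So $Q$ is an abelian group generated by the $q_t$.  Their images under $\tau$ form a
basis of $\wedge^3H$, and hence $\tau$ is injective on $Q$.
\end{proof}

\subsection{Closed surfaces}\label{sec:closed}

\begin{proof}[Proof of Theorem \ref{thm:A} for $n=0$]
Delete an open disc from the interior of $S\subset\Sigma_g$ to get
$S^\circ\subset\Sigma_g^1$.  Any $f\in\K(S)$ lifts to some $\tilde f\in\I(S^\circ)$,
and $\tau(\tilde f)=\omega\wedge v$ for some $v\in H$.  If $c$ is a simple closed curve
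disjoint from $S$, then $T_c$ commutes with $\tilde f$.  By equivariance, $T_c$ fixes
$\omega\wedge v$ and hence $v$, so $[c]\cdot v=0$.  Such curves span
$\HH_1(\Sigma_g\setminus S)$.  Duality gives an exact sequence
\[\HH_1(S)\longrightarrow H\longrightarrow\HH^1(\Sigma_g\setminus S),\]
so $v$ is represented by a loop in $S^\circ$.  By (J3), we can multiply $\tilde f$ by a
$\partial\Sigma_g^1$-push along this loop or its inverse to get a lift of $f$ in
$\K(S^\circ)$.  The case $n=1$ puts this lift in $\N(S^\circ)$, so $f\in\N(S)$.
\end{proof}

\section{Finite-index subgroups}\label{sec:finite}

As in \cite[\S6]{PutmanJohnson}, we deduce Theorem \ref{thm:B} by making each
separating twist central in a copy of $\Sigma_2^2$.  We use the Poincar\'e--Hopf
theorem in place of the lantern relations used there.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The abelian group $\Gamma/\K(S)=\tau(\Gamma)$ has finite index in $\tau(\I(S))$.  By
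Theorem \ref{thm:A}, it suffices to show that each separating twist $T_\delta$ with
$\delta\subset S$ vanishes in $\HH_1(\Gamma;\Q)$.  One side of $\delta$ in $S$ contains
a subsurface $E\cong\Sigma_2^1$; set $\epsilon=\partial E$.  Add to $E$ a pair of pants
bounded by $\epsilon$, $\delta$ and a third curve $\delta'$ to get $F\cong\Sigma_2^2$.
All three curves separate $\Sigma$.  Write $t_x$ for the class of $T_x$ in
$\HH_1(\I(F);\Q)$.

Pushing $\epsilon$ in $E$ gives a homomorphism $\pi_1(U\Sigma_2)\to\I(F)$.  The fiber is
torsion in $\HH_1(U\Sigma_2)$, so $t_\epsilon=0$.  Pushing $\delta$ in $F$ gives a
homomorphism $\pi_1(U\Sigma_2^1)\to\I(F)$.  Since $\chi(\Sigma_2^1)=-3$, the
Poincar\'e--Hopf theorem shows that the tangent lift of a boundary-parallel loop is
homologous to $\pm3$ times the fiber.  By (P2), this says that
$t_{\delta'}-t_\epsilon=\pm3t_\delta$.  So $t_{\delta'}=\pm3t_\delta$, and by symmetry
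$t_\delta=\pm3t_{\delta'}$.  Hence $t_\delta=0$.

Let $\Gamma'=\Gamma\cap\I(F)$, and let $m$ be its index in $\I(F)$.  The twist
$T_\delta$ lies in $\Gamma'$ and is central in $\I(F)$.  The transfer therefore sends
$t_\delta$ to $m$ times the class of $T_\delta$ in $\HH_1(\Gamma';\Q)$.  So that class is
zero, and so is its image in $\HH_1(\Gamma;\Q)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Birman} J. Birman, On Siegel's modular group, \emph{Math. Ann.} 191 (1971),
59--68.

\bibitem{Boggi} M. Boggi, A generating set for the Johnson kernel, arXiv:2507.01560.

\bibitem{Childers} L. Childers, Simply intersecting pair maps in the mapping class
group, arXiv:1012.4751.

\bibitem{Church} T. Church, Orbits of curves under the Johnson kernel,
\emph{Amer. J. Math.} 136 (2014), 943--994.

\bibitem{ChurchPutman} T. Church and A. Putman, Generating the Johnson filtration,
\emph{Geom. Topol.} 19 (2015), 2217--2255.

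\bibitem{Primer} B. Farb and D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Humphries} S. Humphries, Generators for the mapping class group, in
\emph{Topology of low-dimensional manifolds}, Lecture Notes in Math. 722, Springer,
1979, 44--47.

\bibitem{JohnsonHomo} D. Johnson, An abelian quotient of the mapping class group
$\mathcal I_g$, \emph{Math. Ann.} 249 (1980), 225--242.

\bibitem{JohnsonKg} D. Johnson, The structure of the Torelli group II: A
characterization of the group generated by twists on bounding curves,
\emph{Topology} 24 (1985), 113--126.

\bibitem{JohnsonAbel} D. Johnson, The structure of the Torelli group III: The
abelianization of $\mathcal I$, \emph{Topology} 24 (1985), 127--144.

\bibitem{Powell} J. Powell, Two theorems on the mapping class group of a surface,
\emph{Proc. Amer. Math. Soc.} 68 (1978), 347--350.

\bibitem{PutmanCutPaste} A. Putman, Cutting and pasting in the Torelli group,
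\emph{Geom. Topol.} 11 (2007), 829--865.

\bibitem{PutmanSmall} A. Putman, Small generating sets for the Torelli group,
\emph{Geom. Topol.} 16 (2012), 111--125.

\bibitem{PutmanJohnson} A. Putman, The Johnson homomorphism and its kernel,
\emph{J. Reine Angew. Math.} 735 (2018), 109--141; arXiv:0904.0467.

\end{thebibliography}

\end{document}
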